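\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Int}{int}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\SCH}{\mathrm{SCH}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fr}{{}^\frown}
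\newcommand{\res}{{\restriction}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Reflection and the failure of SCH from subcompactness]{Stationary reflection and the failure of SCH from subcompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From a hypothesis weaker than a cardinal $\kappa$ that is
$\kappa^+$-supercompact, we construct a model in which the singular cardinal
hypothesis fails at a cardinal $\kappa$ of any prescribed cofinality, and any
fewer than $\cf(\kappa)$ stationary subsets of $\kappa^+$ reflect
simultaneously. The value of $2^\kappa$ can be chosen freely, or $\kappa$ can be
made $\aleph_{\omega_1}$. For uncountable cofinality the earlier constructions
used uncountably many supercompact cardinals. This answers a question of
Ben-Neria, Hayut and Unger. For the reflection of individual sets, a single
$\kappa^+$-$\Pi^1_1$-subcompact cardinal is more than enough.
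\end{abstract}
\maketitle

\section{Introduction}

We are concerned with the large cardinals needed for stationary reflection at
the successor of a singular cardinal whose power set is large. A stationary set
$S\subseteq\kappa^+$ \emph{reflects} at $\delta<\kappa^+$ if $\cf(\delta)>\omega$
and $S\cap\delta$ is stationary in $\delta$. A family of stationary sets reflects
\emph{simultaneously} if all of its members reflect at one ordinal. The singular
cardinal hypothesis ($\SCH$) \emph{fails at} $\kappa$ if $\kappa$ is a singular
strong limit cardinal and $2^\kappa>\kappa^+$.

Magidor \cite{Mag82} obtained reflection at $\aleph_{\omega+1}$ from infinitely
many supercompact cardinals. From the same hypothesis, Sharon \cite{Sharon}
combined reflection at $\kappa^+$ with the failure of $\SCH$ at a cardinal
$\kappa$ of countable cofinality. Ben-Neria, Hayut and Unger
\cite[Theorem 1.1]{BHU} treated an arbitrary cofinality $\eta$. Using $\eta$
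supercompact cardinals interleaved with extenders, they made $2^\kappa$ as large
as desired while any fewer than $\eta$ stationary subsets of $\kappa^+$ reflect
simultaneously; see also Gitik \cite{Gitik}. The bound $\eta$ is best possible:
by Poveda, Rinot and Sinapova \cite[Corollary 5.4]{PRS1}, if $\SCH$ fails at
$\kappa$, then some $\cf(\kappa)$ stationary subsets of $\kappa^+$ do not reflect
simultaneously. Reflection and the failure of $\SCH$ were brought down to
$\aleph_\omega$ in \cite{PRS3,BHU}. Benhamou and Sinapova \cite{BS} brought them
down to $\aleph_{\omega_1}$, using $\omega_1$ supercompact cardinals.

A second line of work replaces the supercompact cardinals by one partially
supercompact cardinal. Hayut and Unger \cite{HU} did this for Magidor's theorem,
and the failure of $\SCH$ at countable cofinality was added in \cite{BHU}. The
authors of \cite{BHU} asked whether one such cardinal gives reflection when the
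cofinality is uncountable, and whether $\SCH$ can fail at the same time. Oren
\cite{Oren} recently answered the first part, obtaining simultaneous reflection
for every cofinality, and also at $\aleph_{\omega_1+1}$. The main theorems of
\cite{Oren} assume $\GCH$ and do not address the failure of $\SCH$. We answer the
second part, and we obtain a stronger form of reflection.

\begin{definition}
Let $\kappa$ be singular of cofinality $\eta$. \emph{Eventual reflection} holds at
$\kappa^+$ if for every sequence $\la S_\xi\mid\xi<\kappa\ra$ of stationary
subsets of $\kappa^+$ there is a sequence $\la\delta_i\mid i<\eta\ra$, with
$\cf(\delta_i)$ converging to $\kappa$, such that each $S_\xi$ reflects at
$\delta_i$ for all sufficiently large $i$.
\end{definition}

This implies that any fewer than $\eta$ stationary sets reflect simultaneously.
It also implies that for regular $\theta\in(\eta,\kappa)$, among any $\theta$
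stationary sets there are $\theta$ that reflect simultaneously. By \cite{PRS1}
we cannot ask for all $i$ when $\SCH$ fails, and the final segments of $\kappa^+$
show that we cannot ask for $\kappa^+$ many sets.

A cardinal $\kappa$ is \emph{$\kappa^+$-$\Pi^1_1$-subcompact} if, whenever
$Y\subseteq H(\kappa^+)$ and $(H(\kappa^+),\in,Y)$ satisfies a $\Pi^1_1$ sentence,
there are $\rho<\kappa$ and an elementary
$\pi\colon(H(\rho^+),\in,\bar Y)\to(H(\kappa^+),\in,Y)$ with critical point
$\rho$ whose domain satisfies the same sentence. Let $\eta<\kappa$ be regular, and
let $\lambda>\kappa^+$ be a cardinal with $\cf(\lambda)>\kappa$. We say that
$\kappa$ \emph{carries an $(\eta,\lambda)$-sequence} if there are a function
$f\colon\kappa\to\kappa$ and $(\kappa,\lambda)$-extenders $E_i$ $(i<\eta)$, with
ultrapower maps $j_i\colon V\to M_i$, such that
\[
H(\lambda)\subseteq M_i,\qquad j_i(f)(\kappa)=\lambda,\qquad
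E_k\in M_i\ \text{ for }k<i.
\]

\begin{theorem}\label{main}
Assume $\GCH$. Suppose that $\kappa$ is $\kappa^+$-$\Pi^1_1$-subcompact and carries
an $(\eta,\lambda)$-sequence. There is a cardinal preserving extension in which
$\kappa$ is a strong limit cardinal of cofinality $\eta$, $2^\kappa=\lambda$, and
eventual reflection holds at $\kappa^+$. In particular, any fewer than $\eta$
stationary subsets of $\kappa^+$ reflect simultaneously.
\end{theorem}

\begin{theorem}\label{small}
Suppose in addition that $\eta<\aleph_\eta$ and $\lambda=\kappa^{+\gamma}$, where
$1<\gamma<\eta$ is a successor ordinal. There is an extension in which $\eta$ is
regular, $\kappa=\aleph_\eta$ is strong limit,
$2^{\aleph_\eta}=\aleph_{\eta+\gamma}$, and eventual reflection holds at
$\aleph_{\eta+1}$.
\end{theorem}

Under $\GCH$ a $\kappa^+$-supercompact cardinal gives a transitive set model in
which these hypotheses hold for all $\eta$ and $\lambda$ (Lemma~\ref{strength}).
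If we do not ask for simultaneous reflection, the extenders can be dropped.

\begin{theorem}\label{single}
Assume $\GCH$, and let $\kappa$ be $\kappa^+$-$\Pi^1_1$-subcompact. There is
$\nu<\kappa$ such that for every regular $\eta<\nu$ and every cardinal
$\lambda\in(\nu^+,\kappa)$ with $\cf(\lambda)>\nu$, the model $V_\kappa$ has a
cardinal preserving extension in which $\nu$ is a strong limit cardinal of
cofinality $\eta$, $2^\nu=\lambda$, and every stationary subset of $\nu^+$
reflects. If $\eta<\aleph_\eta$ and $\lambda=\nu^{+\gamma}$ for a successor
ordinal $1<\gamma<\eta$, then by collapsing cardinals we can also have
$\nu=\aleph_\eta$.
\end{theorem}

We have not been able to do the same for simultaneous reflection.

\begin{question}
Is the conclusion of Theorem~\ref{main}, say with $\eta=\omega_1$ and
$\lambda=\kappa^{++}$, consistent relative to a $\kappa^+$-$\Pi^1_1$-subcompact
cardinal alone?
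\end{question}

In the proof we first make $2^\kappa=\lambda$ and then apply Magidor forcing. The
ordinals of former cofinality $\kappa$ now form a nonreflecting set, so we have
to shoot clubs through $\kappa^+$. Doing this in the obvious way collapses
$2^\kappa$. We therefore take the conditions from an inner model in which
$2^\kappa=\kappa^+$, as was done for countable cofinality in \cite{BHU}. Posets
of names ordered modulo measure one sets, and the diagonal argument for their
closure, come from \cite{HU} and, for Magidor forcing, from \cite{Oren}. The use
of traces of stationary sets, and of an iteration against sets with small traces,
goes back to Sharon; see \cite{PRS3,BS}. The main new ingredient is the iteration
of Section~\ref{clubs}. It lives in the inner model, and yet it controls the
stationary sets of the outer one. Theorem~\ref{single} was suggested by the
theorem of Mekler and Shelah \cite{MS} that stationary reflection at a regular
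cardinal needs less than a weakly compact cardinal.

Section~\ref{magidor} describes the version of Magidor forcing that we use, and
Section~\ref{prep} prepares the ground model. Section~\ref{clubs} develops the
iteration. Theorems~\ref{main} and~\ref{small} are proved in Section~\ref{refl},
and Theorem~\ref{single} in Section~\ref{one}.

We write $q\le p$ when $q$ is stronger, and $S^{\mu}_{<\alpha}$ for the set of limit
ordinals below $\mu$ of cofinality less than $\alpha$. A poset is $\mu$-closed if
decreasing sequences of length less than $\mu$ have lower bounds. We use the
following standard facts. For the first two see \cite{CumHB}; the third is due to
Shelah \cite{Shelah}, see \cite{Eis}.

\begin{fact}\label{facts}
\begin{enumerate}
\item Let $\bA$ be $\kappa^+$-cc and let $T$ be $\kappa^+$-closed. Then $\bA$ is
$\kappa^+$-cc in $V^T$. If $\dot D$ is an $\bA$-name for a dense open subset of
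$T$, then $\{t\mid{}\Vdash_{\bA}t\in\dot D\}$ is dense open. Over $V^{\bA}$, the
poset $T$ adds no $\kappa$-sequences and preserves stationary subsets of
$\kappa^+$.
\item A $\kappa^+$-closed poset of size $\kappa^+$, in which every condition has
$\kappa^+$ pairwise incompatible extensions, is equivalent to $\Add(\kappa^+,1)$.
\item If $\mu<\rho$ are regular, then $\mu$-closed forcing preserves stationary
subsets of $S^{\rho^+}_{<\mu}$.
\end{enumerate}
\end{fact}

\section{Magidor forcing}\label{magidor}

We use the forcing of \cite{Mag78}, possibly with collapses guided by generic
filters as in \cite{Cum92}. Nothing here is essentially new, but we give proofs
because $\GCH$ will fail at $\kappa$.

Fix a regular $\eta$, an inaccessible $\kappa>\eta$, and $f\colon\kappa\to\kappa$
such that $f(\alpha)$ is a cardinal and $f(\alpha)\ge\alpha^{++}$. Put
$\alpha^*=f(\alpha)^+$. In the \emph{pure case} let $\bC(\alpha,\beta)=\{\emptyset\}$,
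and in the \emph{collapsing case} let $\bC(\alpha,\beta)=\Col(\alpha^*,{<}\beta)$.
We treat the two cases together. An ordinal $\delta<\kappa^+$ is
\emph{$\alpha$-good} if $\cf(\delta)=\rho^+$ for an inaccessible $\rho$ with
$\alpha^*<\rho<\kappa$.

Let $U$ be a normal measure on $\alpha$, and let $K$ be generic over $\Ult(V,U)$
for $[\beta\mapsto\bC(\beta,\alpha)]_U$. The set of functions $h$ such that
$\dom h\in U$, $h(\beta)\in\bC(\beta,\alpha)$ for all $\beta$, and $[h]_U\in K$ is
called a \emph{guide} at $\alpha$, with measure $U$.

\begin{definition}
A \emph{coherent system} consists of the following.
\begin{enumerate}
\item A set $Z\subseteq(\eta,\kappa)$ of inaccessible cardinals $\alpha$ that are
closed under $f$ and satisfy $2^\alpha<\alpha^*$.
\item A function $o\colon Z\to\eta$. We put $o(\kappa)=\eta$ and
$Z_k=\{\beta\in Z\mid o(\beta)=k\}$.
\item For $\alpha\in Z\cup\{\kappa\}$ and $k<o(\alpha)$, a guide $\cK(\alpha,k)$ at
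$\alpha$ whose measure $U(\alpha,k)$ concentrates on $Z_k$.
\end{enumerate}
We require that for $k<l<o(\alpha)$ and $h\subseteq V_\alpha$,
\[
h\in\cK(\alpha,k)\iff\{\beta\in Z_l\cap\alpha\mid h\cap V_\beta\in\cK(\beta,k)\}\in U(\alpha,l).
\]
\end{definition}

Fix such a system. A \emph{constraint at} $\alpha\in Z\cup\{\kappa\}$ is a function
$u$ on a subset of $\{\beta\in Z\cap\alpha\mid o(\beta)<o(\alpha)\}$ such that
\begin{equation}\label{constraint}
u\res(Z_k\cap\beta)\in\cK(\beta,k)\quad\text{for all }k<o(\beta)
\end{equation}
holds for every $\beta\in\dom u\cup\{\alpha\}$. Unless we say otherwise,
constraints are at $\kappa$. A function $u'$ \emph{refines} $u$ if
$\dom u'\subseteq\dom u$ and $u'(\beta)\supseteq u(\beta)$ for all
$\beta\in\dom u'$.

If \eqref{constraint} holds just for $\beta=\alpha$, then $u$ can be restricted to
a constraint. Indeed, by coherence we may discard the $\beta$ at which
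\eqref{constraint} fails, and we repeat this $\omega$ times. Any $\alpha$ elements
of one of the generic filters at $\alpha$ have a lower bound in that filter. So by
normality, for constraints $u_x$ $(x\in V_\alpha)$ at $\alpha$ there is a
\emph{diagonal refinement}: a constraint $u$ such that $\beta\in\dom u_x$ and
$u(\beta)\supseteq u_x(\beta)$ whenever $\beta\in\dom u$ and $x\in V_\beta$. In
particular, fewer than $\alpha$ constraints at $\alpha$ have a common refinement.

\begin{definition}
A condition in $\bP$ is a pair $(s,w)$, where $s\subseteq Z$ is a finite set on
which $o$ is strictly increasing and $w$ is a partial function on $Z$. For
consecutive elements $\alpha<\alpha'$ of $\{0\}\cup s\cup\{\kappa\}$, with
$o(0)=-1$, we require:
\begin{enumerate}
\item if $\alpha\in s$, then $w(\alpha)\in\bC(\alpha,\alpha')$;
\item $w\res(\alpha,\alpha')$ is the restriction of a constraint at $\alpha'$ to
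$\{\beta>\alpha\mid o(\beta)>o(\alpha)\}$.
\end{enumerate}
We put $(s',w')\le(s,w)$ if $s'\supseteq s$ and $w'$ refines $w$. For $\alpha\in Z$,
the poset $\bP_\alpha$ is defined in the same way with $\alpha$ in place of
$\kappa$.
\end{definition}

If $s\neq\emptyset$ and $\alpha=\max s$, then $r=(s,w\res(\alpha+1))$ is a
\emph{stem} with \emph{top} $\alpha$, and the elements of $s$ are its
\emph{points}. We write $r\fr u$ for the condition with stem $r$ whose remaining
part is given by the constraint $u$. Conditions with the same stem are compatible,
so $\bP$ is $\kappa^+$-cc. Likewise $\bP_\alpha$ is $\alpha^+$-cc, and
$|\bP_\alpha|\le2^\alpha<\alpha^*$. The stems with top $\alpha$ form a $\kappa$-cc
poset $L_\alpha\cong\bP_\alpha\times\bC(\alpha,\kappa)$, whose weakest element we
call $1_\alpha$.

A stem $r$ \emph{extends} $p\in\bP$ if $r\fr u\le p$ for some $u$. We write
$r\Vdash^*\varphi$ if $r\fr u\Vdash\varphi$ for some $u$. This relation is closed
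under conjunctions of fewer than $\kappa$ statements.

Let $G\subseteq\bP$ be generic. By density, the points occurring in $G$ form an
increasing continuous sequence $\la\rho_i\mid i<\eta\ra$, cofinal in $\kappa$, with
$o(\rho_i)=i$. We put $\rho_\eta=\kappa$. The values $w(\rho_i)$ generate a filter
$g_i\subseteq\bC(\rho_i,\rho_{i+1})$. The induced filter $G\res\rho_i$ is generic
for $\bP_{\rho_i}$, and $G\res\rho_{i+1}$ is equivalent to the generic filter
$(G\res\rho_i)\times g_i$. A stem is \emph{in} $G$ if it is the stem of a member of
$G$.

\begin{lemma}\label{generic}
\begin{enumerate}
\item $(s,w)\in G$ if and only if $s\subseteq\{\rho_i\mid i<\eta\}\subseteq\dom w$
and $w(\rho_i)\in g_i$ for all $i$.
\item If $p\in G$, then for all large $i$ some stem in $G$ with top $\rho_i$
extends $p$.
\item Let $\la u_r\mid r\text{ a stem}\ra\in V$ be a family of constraints. For all
large $i$, we have $r\fr u_r\in G$ for every stem $r$ in $G$ with top $\rho_i$.
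\item If $E\subseteq L_\alpha$ is a maximal antichain and
$E\subseteq V_{\min\dom u}$, then $\{r\fr u\mid r\in E\}$ is a maximal antichain
below $1_\alpha\fr u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Members of $G$ have this property. Any two conditions with this property are
compatible. To see this, take the union of their sets of points. By
\eqref{constraint} both conditions give a constraint on each resulting gap, and we
take common refinements. So such a condition is compatible with every member of
$G$, and hence lies in $G$.

(2) Add the point $\rho_i$ to $p$, and use (1).

(3) Let $u$ be a diagonal refinement of the $u_r$. By density
$u(\rho_k)\in g_k$ for all large $k$. A stem in $G$ with top $\rho_i$ belongs to
$V_{\rho_{i+1}}$, so (1) applies.

(4) Given $q\le1_\alpha\fr u$, its restriction to $\alpha+1$ is compatible in
$L_\alpha$ with some $r\in E$. As $r$ has rank below the next point of $q$, the
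conditions $q$ and $r\fr u$ are compatible.
\end{proof}

\begin{lemma}\label{prikry}
For every statement $\varphi$ and $\alpha\in Z$, densely many $r\in L_\alpha$
satisfy $r\Vdash^*\varphi$ or $r\Vdash^*\neg\varphi$.
\end{lemma}

\begin{proof}
Call such a stem, with any top, \emph{decisive}. By a diagonal refinement and
Lemma~\ref{generic}(1), there is $u_0$ such that $r\fr u_0$ decides $\varphi$ for
every decisive $r$. Write $r\fr(v,\beta,c)$ for the stem obtained from
$r\in V_\beta$ by adding a new top $\beta$, with the constraint $v$ at $\beta$ and
the value $c\in\bC(\beta,\kappa)$. There are at most $2^\beta<\beta^*$ pairs
$(r,v)$. Hence densely many $c$ have the following property for all $(r,v)$: if
$r\fr(v,\beta,c')$ is decisive for some $c'\le c$, then $r\fr(v,\beta,c)$ is
decisive. By the genericity of the guides, there is $u_1$ refining $u_0$ such that
every $u_1(\beta)$ has this property. Let
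\[
Y_{r,k}=\{\beta\in Z_k\cap\dom u_1\mid r\fr(v_\beta,\beta,u_1(\beta))
\text{ is decisive for some }v_\beta\}.
\]

If $Y_{r,k}\in U(\kappa,k)$, then $r$ is decisive. Indeed, on a measure one set
$Y\subseteq Y_{r,k}$ the decision is constant and $v_\beta=v\cap V_\beta$ for a
fixed $v$. By coherence $v\res Z_l\in\cK(\kappa,l)$ for $l<k$. Choose $u$ refining
$u_1$ such that $u\res Z_l$ refines $v$ for $l<k$ and $\dom u\cap Z_k\subseteq Y$.
If $r\fr u\in G$ and $\beta=\rho_k$, then
$r\fr(v_\beta,\beta,u_1(\beta))\fr u_0\in G$. So $r\fr u$ decides $\varphi$.

Thus there is $u_2$ refining $u_1$ such that $\beta\notin Y_{r,o(\beta)}$ whenever
$\beta\in\dom u_2$ and $r\in V_\beta$ is not decisive. Given $r\in L_\alpha$, extend
$r\fr u_2$ to decide $\varphi$, and let $r'$ be the stem of this extension. If
$r'=r''\fr(v,\beta,c)$ with $\beta>\alpha$, then $\beta\in Y_{r'',o(\beta)}$, so
$r''$ is decisive. After finitely many such steps we reach a decisive extension of
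$r$ in $L_\alpha$.
\end{proof}

\begin{lemma}\label{cardinals}
\begin{enumerate}
\item Every bounded subset of $\rho_i^*$ in $V[G]$ lies in $V[G\res\rho_i]$.
\item In $V[G]$, $\eta$ is regular and $\kappa$ is a strong limit cardinal of
cofinality $\eta$. In the pure case all cardinals are preserved. In the collapsing
case the cardinals in the intervals $(\rho_i^*,\rho_{i+1})$ are collapsed.
\item Let $\alpha=\rho_i$, and let $\delta$ be $\alpha$-good in $V$ with
$\cf(\delta)<\rho_{i+1}$. If $B\subseteq S^{\delta}_{<\alpha}$ is stationary in
$\delta$ in $V$, then it remains so in $V[G]$, where $\cf(\delta)\ge\alpha^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $\theta<\rho_i^*$. We show by induction on $k\in[i,\eta]$ that every subset
of $\theta$ in $V[G\res\rho_k]$ lies in $V[G\res\rho_i]$. The successor step
follows from Fact~\ref{facts}(1), applied to $\bP_{\rho_k}$ and the
$\rho_k^*$-closed poset $\bC(\rho_k,\rho_{k+1})$.

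Let $k$ be a limit. The two previous lemmas hold for $\bP_{\rho_k}$, with the same
proofs. Let $\dot y$ be a $\bP_{\rho_k}$-name for a subset of $\theta$. For each
$\alpha$ and each $\zeta<\theta$, choose a maximal antichain of stems with top
$\alpha$ that are decisive for ``$\zeta\in\dot y$''. Let $u_\alpha$ witness all
these decisions, with $\min\dom u_\alpha$ above the ranks of the antichains. For
all large $l<k$ we have $1_{\rho_l}\fr u_{\rho_l}\in G\res\rho_k$. By
Lemma~\ref{generic}(4), $y$ can then be computed from $G\res\rho_{l+1}$.

(2) This follows from (1) and from the sizes and chain conditions of $\bP_{\rho_i}$
and $\bP$. Note that $\bP_{\rho_0}$ is trivial, and that in the pure case
$V[G\res\rho_{i+1}]=V[G\res\rho_i]$.

(3) Let $\cf(\delta)=\rho^+$. Copying along a club of $\delta$, we may assume that
$\delta=\rho^+$. By (1) it is enough to consider $V[g_i][G\res\alpha]$. By
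Fact~\ref{facts}(3), $B$ is stationary in $V[g_i]$, where
$\cf(\delta)\ge\alpha^*>|\bP_\alpha|$. So $\bP_\alpha$ preserves its stationarity.
\end{proof}

\section{The preparation}\label{prep}

Assume $\GCH$. We begin by calibrating the hypotheses. We use the following
standard observation: if $\kappa$ is inaccessible and
$\pi\colon H(\nu^+)\to H(\kappa^+)$ is elementary with critical point $\nu<\kappa$,
then the extenders derived from $\pi$ show that $\nu$ is strong in $V_\kappa$.

\begin{lemma}\label{strength}
A strong cardinal carries an $(\eta,\lambda)$-sequence for all $\eta$ and $\lambda$
as in the introduction. If $\kappa$ is $\kappa^+$-supercompact, then there is a
transitive set model of $\mathrm{ZFC}+\GCH$ in which $\kappa$ is strong and
$\kappa^+$-$\Pi^1_1$-subcompact.
\end{lemma}

\begin{proof}
By \cite{GS}, a strong cardinal $\kappa$ has a Laver function $\ell$: for every $x$
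there are arbitrarily strong embeddings $j$ with critical point $\kappa$ and
$j(\ell)(\kappa)=x$. Given $\la E_k\mid k<i\ra$, take $x=(\lambda,a)$, where
$a\subseteq\lambda$ codes this sequence and $H(\lambda)$. Let $E_i$ be the derived
$(\kappa,\lambda)$-extender. The factor map is the identity on $\lambda+1$ and has
$x$ in its range, so $j_i(\ell)(\kappa)=x$. This gives the first assertion.

Let $j\colon V\to M$ witness $\kappa^+$-supercompactness. Then $M$ contains
$j\res H(\kappa^+)$ and all subsets of $H(\kappa^+)$. By the usual reflection
argument, $\kappa$ is $\kappa^+$-$\Pi^1_1$-subcompact in $V$, and hence in $M$. By
the observation above, $V_{j(\kappa)}^M$ is as required.
\end{proof}

For an inaccessible $\alpha$ and a set $J$, let $\bA_\alpha(J)$ be the poset of
partial functions $J\times\alpha\to\alpha$ of size less than $\alpha$. Let
$\bF_\alpha(J)$ consist of the functions $q\colon\alpha\to\bA_\alpha(J)$, with
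$q'\le q$ if $q'(\beta)\supseteq q(\beta)$ for all large $\beta$. This poset is
$\alpha$-directed closed. By diagonalization it is $\alpha^+$-closed, and by a
$\Delta$-system argument it is $\alpha^{++}$-cc when $2^\alpha=\alpha^+$. Let
\[
\bR_\alpha=\bF_\alpha(\alpha^+)\times
\bigl(\bA_\alpha(\alpha^+)*\Add(\alpha^+,1)\bigr)\times\bA_\alpha(\alpha^+).
\]

Let $\kappa$ be measurable and let $f$ be as in Section~\ref{magidor}. Let $\bL$ be
the Easton support iteration of length $\kappa$ which, at each inaccessible
$\alpha$ closed under $f$, forces with the lottery sum (see \cite{Ham}) of
$\bR_\alpha$ and $\bF_\alpha(f(\alpha))\times\bA_\alpha(f(\alpha))$. Both posets are
$\alpha$-directed closed and preserve cofinalities. So, by the usual arguments,
$\bL\subseteq V_\kappa$ is $\kappa$-cc and preserves cofinalities. The next lemma
is a variant of the indestructibility argument in \cite{HU}.

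\begin{lemma}\label{indes}
If $\kappa$ is $\kappa^+$-$\Pi^1_1$-subcompact, then $\bL*\bR_\kappa$ forces:
\begin{itemize}
\item[$(*)$] for every $\alpha<\kappa$, any fewer than $\kappa$ stationary subsets
of $S^{\kappa^+}_{<\alpha}$ reflect simultaneously at an $\alpha$-good ordinal.
\end{itemize}
\end{lemma}

\begin{proof}
We may regard $\bL*\bR_\kappa$ as a subset of $H(\kappa^+)$ definable from $f$.
Suppose that $(l,\dot x)$ forces that $\dot S_\xi$ $(\xi<\mu)$ are stationary
subsets of $S^{\kappa^+}_{<\alpha}$, where $\mu<\kappa$. This is a $\Pi^1_1$
statement about $\{(\xi,\delta,q)\mid q\Vdash\delta\in\dot S_\xi\}$. Reflect it by
$\pi\colon H(\rho^+)\to H(\kappa^+)$, with $f$, $\alpha$, $\mu$ and
$(l,\dot x)=\pi(l,\bar x)$ in the range. Then $\rho>\alpha^*,\mu$ is inaccessible
and closed under $f$. Also $(l,\bar x)$ forces in $(\bL\res\rho)*\bR_\rho$ that the
reflected sets $\bar S_\xi$ are stationary in $\rho^+$.

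Extend $l$ so that it chooses $\bR_\rho$ and $\bar x$ at stage $\rho$. Let $g$ be
$\bL$-generic below this condition, and let $\bar R$ be the generic at stage
$\rho$. Then $\pi$ lifts to $H(\rho^+)[g\res\rho]$, and $\pi[\bar R]$ is a directed
subset of $\bR_\kappa$ of size $\rho^+$. Force below a lower bound for it. Then
$\pi[\bar S_\xi]\subseteq S_\xi$. No subsets of $\rho^+$ are added after stage
$\rho$, so $\bar S_\xi$ is still stationary. As $\pi$ is continuous at ordinals of
cofinality below $\rho$, every $S_\xi$ reflects at $\sup\pi[\rho^+]$.
\end{proof}

Now suppose that $\kappa$ carries an $(\eta,\lambda)$-sequence, with the function
$f$. We may assume that $f$ is as in Section~\ref{magidor}. Let $g*(F\times A)$ be
generic for $\bL*(\bF_\kappa(\lambda)\times\bA_\kappa(\lambda))$, and let
$V_1=V[g][F][A]$. Then $V_1$ has the same cofinalities as $V$, and
$2^\kappa=\lambda$ in $V_1$. The next proof adapts Woodin's surgery argument; see
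\cite[Section 25]{CumHB}, and \cite{Gol} for a version with coherent sequences.

\begin{lemma}\label{system}
In $V_1$ there is a coherent system.
\end{lemma}

\begin{proof}
Fix an enumeration of $H(\kappa^+)^V$ in type $\kappa^+$ and a well-order $\prec$ of
$V_\kappa$. Both belong to every $M_i$. Fix $i$, and write $j=j_i$ and $M=M_i$.
Since ${}^\kappa\lambda\subseteq M$, the model $M$ is closed under
$\kappa$-sequences. So $M[g][A]$ is closed under $\kappa$-sequences in $V[g][A]$.
As $F$ adds no $\kappa$-sequences to $V[g][A]$, the model $M'=M[g][F][A]$ is closed
under $\kappa$-sequences in $V_1$.

The filter $F\times A$ is generic for one of the two options at stage $\kappa$ of
$j(\bL)$, and the rest of $j(\bL)$ is $\lambda^+$-closed in $M'$. Each of its dense
open sets in $M'$ has a name $j(h)(a)$ with $a<\lambda$ and
$h\colon\kappa\to H(\kappa^+)$. The dense open sets that come from one $h$ have dense
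intersection, and there are $\kappa^+$ many $h$. So we can build a generic filter
in $\kappa^+$ steps, following the fixed enumeration and always taking
$j(\prec)$-least names. This lifts $j$ to a map $V[g]\to M[j(g)]$. In the same way
we build a filter $K$ that is generic over $M[j(g)]$ for the $\lambda^+$-closed
poset $j(\bC)(\kappa,j(\kappa))$.

The conditions $j(q)(\kappa)$, for $q\in F$, generate an $M[j(g)]$-generic filter
on $j(\bA_\kappa(\lambda))$. Indeed, a dense open set has the form $j(h)(a)$, where
$a<\lambda$ and every $h(x)$ is dense open. By genericity some $q\in F$ satisfies
$q(\beta)\in\bigcap_{x<f(\beta)}h(x)$ for all $\beta$, and then
$j(q)(\kappa)\in j(h)(a)$. View this filter and $A$ as functions. Alter the former
to a function $A^*$ by setting
\[
A^*(j(\xi),\beta)=A(\xi,\beta),\qquad A^*(j(\xi),\kappa)=\xi
\qquad(\xi<\lambda,\ \beta<\kappa).
\]

We check that $A^*$ is generic. The domain of a condition is contained in
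$j(x)\times j(\kappa)$ for some $x\in[\lambda]^{\le\kappa}$. So we change each
condition in at most $\kappa$ places, with new values below $\lambda$. Call any such
change an alteration; all alterations of a condition lie in $M[j(g)]$. Let $D$ be
dense open. A condition $p$ has fewer than $j(\kappa)$ alterations, so by closure
it has an extension $p'$ such that every alteration of $p'$ within $\dom p$ lies in
$D$. Repeating this $\kappa^+$ times, we see that densely many conditions have all
their alterations in $D$. Thus $A^*$ is generic.

So $j$ lifts to a map $V[g][A]\to M_i^*=M[j(g)][A^*]$. Every $\xi<\lambda$ equals
$j(A(\xi,\cdot))(\kappa)$. Hence $M_i^*$ is the ultrapower of $V[g][A]$ by
$U_i=\{X\mid\kappa\in j(X)\}$, which is a normal measure in $V_1$. The filter $K$ is
still generic over $M_i^*$, since its poset is $j(\kappa)$-cc and $A^*$ adds no
bounded subsets of $j(\kappa)$. Therefore the functions $h$ with
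$h(\beta)\in\bC(\beta,\kappa)$ and $j(h)(\kappa)\in K$ form a guide $\cK_i$ in $V_1$.

Let $k<i$. By closure, $j_k\res M_i$ is the ultrapower map of $M_i$ by $E_k$. Also
$M_i$ contains names for all members of $F$ and for all subsets of $V_\kappa$ in
$V_1$. The construction of $\cK_k$ involved no further choices, so it can be
carried out in $M_i[g][F][A]$ with the same result. Thus
$\la\cK_k\mid k<i\ra\in M_i^*$, say it equals $j_i(h_i)(\kappa)$. In particular the
$U_i$ are distinct, so we may choose pairwise disjoint sets $Z_i\in U_i$.

Put $\cK(\kappa,i)=\cK_i$, and $\cK(\alpha,k)=h_i(\alpha)(k)$ for $\alpha\in Z_i$. The
coherence equivalence holds at $\kappa$ by the choice of the $h_l$. It also holds
in $M_i^*$ for $k<l<i$, and $2^\kappa=\lambda<\kappa^*$ there. So by \L o\'s's
theorem the requirements on $\alpha$ hold for $U_i$-almost all $\alpha$, and we
shrink $Z_i$ accordingly. Finally we remove from $Z_i$ those $\alpha$ for which
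$Z_k\cap\alpha\notin U(\alpha,k)$ for some $k<i$, and repeat this $\omega$ times.
\end{proof}

Let $\bP_1$ be the Magidor forcing defined in $V_1$ from this system.

\begin{lemma}\label{inner}
After a permutation of the coordinates of $A$, the model $V_0=V[g][F][A\res\kappa^+]$
and the poset $\bA=\bA_\kappa(\lambda\setminus\kappa^+)$ have the following
properties.
\begin{enumerate}
\item $2^\kappa=\kappa^+$ in $V_0$, and $V_1$ is an $\bA$-generic extension of $V_0$.
\item The coherent system restricts to a coherent system in $V_0$. Its Magidor
forcing is $\bP=\bP_1\cap V_0$, and has the same stems as $\bP_1$. If $G_1$ is
$\bP_1$-generic over $V_1$, then $G_1\cap\bP$ is $\bP$-generic over $V_0$.
\item If $\kappa$ is $\kappa^+$-$\Pi^1_1$-subcompact in $V$, and $H$ is generic over
$V_1$ for $\Add(\kappa^+,1)^{V_0}$, then $(*)$ holds in $V_1[H]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $V[g][F]$, take $N\prec H(\chi)$ of size $\kappa^+$ that is closed under
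$\kappa$-sequences and contains a name for the system. Permuting coordinates, we
may assume that the coordinates in $N$ are those below $\kappa^+$. Clause (1) is
clear.

By the $\kappa^+$-cc, $H(\kappa^+)^{V_0}=N[A]\cap H(\kappa^+)^{V_1}$. Whether an element
of this set belongs to a guide is decided by a maximal antichain in $N$. So the
restricted system lies in $V_0$, and $H(\kappa^+)^{V_0}\prec H(\kappa^+)^{V_1}$ with
predicates for the guides. Being a coherent system is first order over this
structure. So is being a maximal antichain of the Magidor forcing, by the
$\kappa^+$-cc. This gives (2).

For (3), $V_1[H]$ is an extension of $V[g]$ by the $\kappa^{++}$-cc poset
\[
\bF_\kappa(\lambda)\times\bigl(\bA_\kappa(\kappa^+)*\Add(\kappa^+,1)\bigr)\times\bA.
\]
A family of fewer than $\kappa$ subsets of $\kappa^+$ lies in the extension by a
complete suborder that uses only $\kappa^+$ coordinates and is isomorphic to
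$\bR_\kappa$. Apply Lemma~\ref{indes} in that extension. It has the same bounded
subsets of $\kappa$ as $V_1[H]$, so the reflection persists.
\end{proof}

\section{Shooting clubs over the inner model}\label{clubs}

In this section $V_0$ is any model of $2^\kappa=\kappa^+$ with a coherent system,
$\bP$ is its Magidor forcing, and $\bA=\bA_\kappa(J)$ for some $J$. We work in $V_0$.

By simultaneous recursion we define the notion of an \emph{iteration}
\[
\la b_\gamma,\dot X^\gamma_r\mid\gamma<\Lambda,\ r\text{ a stem}\ra
\]
and the posets attached to it. A set $b\subseteq\Lambda$ is \emph{hereditary} if
$b_\gamma\subseteq b$ for all $\gamma\in b$. It is \emph{small} if it is hereditary
and $|b|\le\kappa^+$. We require that $b_\gamma$ is a small subset of $\gamma$,
nonempty if $\gamma>0$. We also require that $\dot X^\gamma_r$ is a
$T_r(b_\gamma)$-name for a subset of $\kappa^+$, and that $\dot X^0_r=\kappa^+$.

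\begin{definition}\label{Q}
Let $b\in V_0$ be hereditary.
\begin{enumerate}
\item In $V_0[G]$, a condition in $\bQ_b$ is a set $q\subseteq b\times\kappa^+$ of
size at most $\kappa$ such that every section $q(\gamma)$ is closed and every limit
point $\delta$ of $q(\gamma)$ is \emph{certified}. This means that
$\cf^{V_0}(\delta)<\kappa$ and that there are $\sigma\in T(b_\gamma)$ and $p\in G$ with
\[
q\res b_\gamma\le\sigma^G,\qquad
\sigma\Vdash_r\delta\in\dot X^\gamma_r\ \text{ for every stem $r$ extending }p.
\]
The order is end extension in every section.
\item $T(b)$ is the set of $\bP$-names forced to lie in $\bQ_b$. We call them
\emph{terms}, and we identify terms that are forced to be equal. Put
$\sigma\le\tau$ if $\Vdash\sigma\le\tau$, and $\sigma\le_r\tau$ if
$r\Vdash^*\sigma\le\tau$. Let $T_r(b)=(T(b),\le_r)$, with forcing relation
$\Vdash_r$. We abbreviate $T_{1_\alpha}(b)$ to $T_\alpha(b)$.
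\end{enumerate}
\end{definition}

Since $\bP$ is $\kappa^+$-cc, the \emph{support} of a term $\tau$, that is, the set of
$\gamma$ such that $\tau(\gamma)$ is not forced to be empty, has size at most
$\kappa$. The ordinals that can appear in its sections are bounded in $\kappa^+$.
So $|T(b)|\le\kappa^+$ for small $b$.

A point certified by $q$ is certified by every extension of $q$. Hence if
$b\subseteq b'$ are hereditary, $q\in\bQ_{b'}$ and $q'\le q\res b$ in $\bQ_b$, then
$q\cup q'\in\bQ_{b'}$. Thus $\bQ_b$ is a complete suborder of $\bQ_{b'}$. We may also
add a new largest point to any sections that we like.

By mixing names we have:
\begin{equation}\label{mix}
\text{if }\sigma\le_r\tau,\text{ then there is }\sigma'\le\tau\text{ with }
r\Vdash^*\sigma'=\sigma.
\end{equation}
It follows that restriction is a projection from $T_r(b')$ to $T_r(b)$. It also
follows that for $r\in L_\alpha$ the identity is a projection from $T_\alpha(b)$ to
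$T_r(b)$, and that dense open subsets of $T_r(b)$ are dense open in $T_\alpha(b)$.

\begin{definition}
A hereditary set $b$ has the \emph{fusion property} if the following holds. Whenever
$\dot D_{r,\xi}$ ($r$ a stem, $\xi<\kappa$) are $\bA$-names for dense open subsets of
$T_r(b)$, every $\tau\in T(b)$ has an extension $\sigma\le\tau$ such that
$\Vdash_{\bA}\sigma\in\dot D_{r,\xi}$ for all $r$ and $\xi$.
\end{definition}

\begin{proposition}\label{key}
Let $b^*$ be hereditary. Suppose that $\dot X^\gamma_r$ is forced to contain a club
for all $\gamma\in b^*$ and all $r$. Then $b^*$ has the fusion property, and every
$T_r(b^*)$ has a dense $\kappa^+$-closed subset. If $b^*$ is small and nonempty,
then $T_r(b^*)$ is equivalent to $\Add(\kappa^+,1)$.
\end{proposition}

The rest of this section proves the proposition. All hereditary sets below are
subsets of $b^*$. Fix names $\dot C^\gamma_r$ for clubs contained in
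$\dot X^\gamma_r$. A term $\tau$ is \emph{flat at} $(\gamma,r)$ if there is an ordinal
$\delta$ such that
\[
r\Vdash^*\sup\tau(\gamma)=\delta\qquad\text{and}\qquad
\tau\res b_\gamma\Vdash_r\delta\in\dot C^\gamma_r\cup\{0\}.
\]
This depends only on the equivalence class of $\tau$ in $T_r$, and it holds
trivially if $\gamma$ is not in the support of $\tau$. A term is \emph{totally flat}
if it is flat at every pair. It is \emph{flat} if, for each $\gamma$, it is flat at
$(\gamma,r)$ for all $r$ with sufficiently large top. For a set $R\in V_0$ of pairs
$(\gamma,r)$, define in $V_0[G]$
\[
\Int(R)=\{\gamma\mid\text{for some }p\in G,\ (\gamma,r)\in R
\text{ for all $r$ extending }p\}.
\]

\begin{lemma}\label{limit}
Let $\theta<\kappa$ be a limit ordinal, and let $p$ force that the terms
$\tau_\xi\in T(b)$ $(\xi<\theta)$ are decreasing. Let $R$ be the set of pairs at which
cofinally many $\tau_\xi$ are flat. Suppose that $p$ forces that
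$\la\tau_\xi(\gamma)\mid\xi<\theta\ra$ is eventually constant for every
$\gamma\notin\Int(R)$. Then there is $\tau\in T(b)$ such that $p$ forces each
$\tau(\gamma)$ to be the closure of $\bigcup_\xi\tau_\xi(\gamma)$. Moreover, $\tau$ is
flat at every $(\gamma,r)\in R$ with $r$ extending $p$.

The hypothesis on $\Int(R)$ holds whenever cofinally many $\tau_\xi$ are flat.
\end{lemma}

\begin{proof}
Let $\dot q$ name the sectionwise closure of the union. We show by induction on
$\gamma$ that $p$ forces all limit points of $\dot q(\gamma)$ to be certified. By
induction there is $\sigma\in T(b_\gamma)$ with $p\Vdash\sigma=\dot q\res b_\gamma$.

Suppose that $(\gamma,r)\in R$ and that $r$ extends $p$. Let $\delta_\xi$ witness the
flatness of $\tau_\xi$ at $(\gamma,r)$, for cofinally many $\xi$, and let
$\delta^r=\sup_\xi\delta_\xi$. Then $r\Vdash^*\sup\dot q(\gamma)=\delta^r$. Since
$\sigma\le_r\tau_\xi\res b_\gamma$ for all $\xi$ and $\dot C^\gamma_r$ is closed,
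\[
\sigma\Vdash_r\delta^r\in\dot C^\gamma_r\cup\{0\}.
\]
This gives the assertion about flatness.

Now let $p\in G$. If the sections at $\gamma$ are eventually constant, there is
nothing to prove. Otherwise the only new limit point is $\delta=\sup q(\gamma)$.
Choose $p'\le p$ in $G$ that witnesses $\gamma\in\Int(R)$, decides $\delta$, and
forces $\sup\tau_\xi(\gamma)<\delta$ for all $\xi$. For every $r$ extending $p'$ we
have $\delta^r=\delta$, and the corresponding $\delta_\xi$ are below $\delta$. So
$\cf^{V_0}(\delta)=\cf(\theta)<\kappa$, and $\sigma$ and $p'$ certify $\delta$.

For the last assertion, fix $\gamma$. The fewer than $\kappa$ thresholds given by
flatness are bounded in $\kappa$. Any member of $G$ with a point above this bound
witnesses $\gamma\in\Int(R)$.
\end{proof}

\begin{lemma}\label{boot}
Suppose that the flat terms are dense in $(T(b),\le)$.
\begin{enumerate}
\item The flat terms form a dense $\kappa^+$-closed subset of every $T_r(b)$.
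\item $b$ has the fusion property.
\item If $b'\supseteq b$ is hereditary and $b_\gamma\subseteq b$ for all $\gamma\in b'$,
then the totally flat terms are dense in $(T(b'),\le)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\la\tau_\xi\mid\xi<\theta\ra$ be a $\le_r$-decreasing sequence of flat terms,
where $\theta\le\kappa$ is a limit ordinal. Let $u$ be a diagonal refinement of
constraints witnessing $\tau_\zeta\le_r\tau_\xi$ for $\xi<\zeta<\theta$. Let $\alpha$ be
the top of $r$, and let $k=o(\alpha)+1$. By Lemma~\ref{generic}(1), $r\fr u$ forces
that $\la\tau_\xi\mid\xi<\min(\theta,\rho_k)\ra$ is decreasing. Applying
Lemma~\ref{limit} below each extension that decides $\rho_k$, we see that $r\fr u$
forces this sequence to have a lower bound. Let $\tau$ be a term for such a bound.
For each $\xi<\theta$ we have $r\Vdash^*\xi<\rho_k$, so $\tau\le_r\tau_\xi$. Now extend
$\tau$ to a flat term.

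(2) By (1) and Fact~\ref{facts}(1), we may assume that the dense open sets
$D_{r,\xi}$ lie in $V_0$. Then
\[
D_\alpha=\bigcap\{D_{r,\xi}\mid r\in L_\alpha,\ \xi<\kappa\}
\]
is dense open in $T_\alpha(b)$. We build a $\le$-decreasing sequence
$\la\tau_k\mid k\le\eta\ra$ with $\tau_0=\tau$. Given $\tau_k$, use \eqref{mix} to choose
$\sigma_\alpha\le\tau_k$ in $D_\alpha$ for each $\alpha\in Z_k$. Let $\sigma$ be the term
that equals $\sigma_\alpha$ when $\rho_k=\alpha$. Then $\sigma\le\tau_k$, and
$\sigma\in D_\alpha$ for all $\alpha\in Z_k$. Let $\tau_{k+1}\le\sigma$ be flat. At limit
stages use Lemma~\ref{limit}. The term $\tau_\eta$ lies in every $D_\alpha$.

(3) Given $\tau_0\in T(b')$, put $\delta_0=0$. Suppose that $\tau_n$ and $\delta_n$ are
defined, and let $a_n$ be the support of $\tau_n$. By (2) there are
$\sigma_n\le\tau_n\res b$ in $T(b)$ and ordinals $\varepsilon_{\gamma,r}>\delta_n$ such
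that
\[
\sigma_n\res b_\gamma\Vdash_r\varepsilon_{\gamma,r}\in\dot C^\gamma_r
\qquad\text{for all }\gamma\in a_n\text{ and all }r.
\]
Choose $\delta_{n+1}\in(\delta_n,\kappa^+)$ above all the $\varepsilon_{\gamma,r}$ and
above all ordinals that can appear in the sections of $\sigma_n$ and $\tau_n$. Let
$\tau_{n+1}=\sigma_n\cup\tau_n\cup(a_n\times\{\delta_{n+1}\})$.

Put $\delta=\sup_n\delta_n$, $a=\bigcup_na_n$, and
$\tau=\bigcup_n\tau_n\cup(a\times\{\delta\})$. By induction on $\gamma\in a$, the name
$\tau\res b_\gamma$ is a term, and $\tau\res b_\gamma\Vdash_r\delta\in\dot C^\gamma_r$ for
every $r$. Hence $\delta$ is certified at $\gamma$. So $\tau$ is a totally flat term.
\end{proof}

Fix $b$. A set $R$ of pairs $(\gamma,r)$ with $\gamma\in b$ is \emph{attainable} if
every $\tau\in T(b)$ has an extension $\tau'\le\tau$ that is flat at all pairs in $R$
and is forced to agree with $\tau$ at every $\gamma\notin\Int(R)$.

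\begin{lemma}\label{union}
A union of fewer than $\kappa$ attainable sets is attainable.
\end{lemma}

\begin{proof}
For two sets, attain them alternately $\omega$ times and apply Lemma~\ref{limit}.
By induction on the number of sets, it remains to treat an increasing sequence
$\la R_\xi\mid\xi<\theta\ra$ of attainable sets, where $\theta<\kappa$ is a limit
ordinal. Starting from $\tau_0=\tau$, let $\tau_{\xi+1}\le\tau_\xi$ attain $R_\xi$.

At a limit $\zeta\le\theta$, each pair in $\bigcup_{\xi<\zeta}R_\xi$ is a pair at which
cofinally many earlier terms are flat. The sections at coordinates outside
$\bigcup_{\xi<\zeta}\Int(R_\xi)$ have never changed. So Lemma~\ref{limit} gives
$\tau_\zeta$, and $\tau_\theta$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
By Lemma~\ref{boot} and Fact~\ref{facts}(2), it is enough to show that the totally
flat terms are dense in $T(b)$ for every hereditary $b\subseteq b^*$. We argue by
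induction on $\beta=\sup\{\gamma+1\mid\gamma\in b\}$, the case $b=\emptyset$ being
trivial. By the induction hypothesis, for each $\beta'<\beta$ the set
\[
R(\beta')=\{(\gamma,r)\mid\gamma\in b\cap\beta',\ r\text{ a stem}\}
\]
is attainable.

If $\beta=\gamma+1$, apply Lemma~\ref{boot}(3) to $b\cap\gamma$ and $b$. If $\beta$ is a
limit ordinal of cofinality less than $\kappa$, apply Lemma~\ref{union}. If
$\cf(\beta)>\kappa$, then every term belongs to some $T(b\cap\beta')$ with
$\beta'<\beta$, and we are done.

Finally, suppose that $\la\beta_\alpha\mid\alpha<\kappa\ra$ is increasing and cofinal in
$\beta$. For $k<\eta$ let
\[
R_k=\{(\gamma,r)\mid\gamma\in b\cap\beta_\alpha\text{ for some point }\alpha\in Z_k
\text{ of }r\}.
\]
Note that $b\cap\beta_{\rho_k}\subseteq\Int(R_k)$. Given $\tau$, let $\tau_\alpha\le\tau$
attain $R(\beta_\alpha)$ for each $\alpha\in Z_k$. Let $\tau'$ be the term that equals
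$\tau_\alpha$ when $\rho_k=\alpha$. If $\alpha\in Z_k$ is a point of $r$, then
$r\Vdash^*\tau'=\tau_\alpha$. So $\tau'$ shows that $R_k$ is attainable.

By Lemma~\ref{union}, $\bigcup_{k<\eta}R_k$ is attainable. This set contains
$(\gamma,r)$ whenever $r$ has top $\alpha$ and $\gamma\in b\cap\beta_\alpha$. So the flat
terms are dense in $T(b)$. Now apply Lemma~\ref{boot}(3) with $b'=b$.
\end{proof}

\section{Stationary reflection in $V_1[G_1][K]$}\label{refl}

Let $V_0\subseteq V_1$, $\bA$, $\bP$ and $\bP_1$ be as in Lemma~\ref{inner}. For the
first two lemmas, fix any iteration in $V_0$ in which every small set has the
fusion property. Let $G_1$ be $\bP_1$-generic over $V_1$, let $G=G_1\cap\bP$, and let
$K$ be generic over $V_1[G_1]$ for $\bQ_\Lambda\in V_0[G]$. For each $\gamma$, the set
$\bigcup_{q\in K}q(\gamma)$ is a club in $\kappa^+$.

From now on $\Vdash^*$ refers to $\bP_1$. If a stem forces a statement about $V_0[G]$
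in the sense of $\Vdash^*$ for $\bP$, then it also does so for $\bP_1$. The posets
$T_r(b)$ are still those of $V_0$. Fusion has two consequences for a small set $b$.
First, $T_r(b)$ adds no $\kappa$-sequences to $V_1$. Second, by the genericity of $K$,
\begin{equation}\label{meet}
\begin{gathered}
\text{if $\la D_{r,\xi}\mid r,\ \xi<\kappa\ra\in V_1$ and each $D_{r,\xi}$ is dense open in $T_r(b)$,}\\
\text{then there is $\tau\in\textstyle\bigcap_{r,\xi}D_{r,\xi}$ with $\tau^G\in K$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{preserve}
The models $V_1[G_1]$ and $V_1[G_1][K]$ have the same $\kappa$-sequences of ordinals
and the same cardinals. Every subset of $\kappa^+$ in $V_1[G_1][K]$ lies in
$V_1[G_1][K\cap\bQ_b]$ for some small $b\in V_0$.
\end{lemma}

\begin{proof}
In $V_0$, the poset $\bA*\bP_1*\bQ_\Lambda$ has a dense set of conditions $(x,\tau)$ with
$x\in\bA*\bP_1$ and $\tau\in T(\Lambda)$. Take $\kappa^{++}$ of them. Since
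$2^\kappa=\kappa^+$, we may assume that the supports of the terms form a
$\Delta$-system and that the terms agree on its root. The union of two of these
terms is then a term extending both. As $\bA*\bP_1$ is $\kappa^+$-cc, two of the
conditions are compatible. So the whole poset is $\kappa^{++}$-cc, and every
$\kappa^+$-sequence of ordinals lies in some $V_1[G_1][K\cap\bQ_b]$ with $b$ small.

It remains to show that $\bQ_b$ adds no $\kappa$-sequences. In $V_1$, let $\dot O_\xi$
$(\xi<\kappa)$ be $\bP_1$-names for dense open subsets of $\bQ_b$. Let $D_{r,\xi}$ be
the set of $\tau$ such that either $r\Vdash^*\tau\in\dot O_\xi$, or no $\sigma\le_r\tau$
has this property. It is dense open in $T_r(b)$. We claim that a term $\tau$ in all
the $D_{r,\xi}$ is forced to lie in every $\dot O_\xi$; by \eqref{meet} this suffices.

Given $p\in\bP_1$ and $\xi$, find $r\fr u\le p$ and $\sigma\in T(b)$ such that $r\fr u$
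forces $\sigma\le\tau$ and $\sigma\in\dot O_\xi$. By mixing in $V_0$ we may assume that
$\sigma\le\tau$. Since $\tau\in D_{r,\xi}$, it follows that
$r\Vdash^*\tau\in\dot O_\xi$. So some extension of $p$ forces $\tau\in\dot O_\xi$.
\end{proof}

By Lemma~\ref{cardinals}, in $V_1[G_1][K]$ the cardinal $\kappa$ is strong limit of
cofinality $\eta$. Also $2^\kappa=\lambda$, because $\bP_1$ is $\kappa^+$-cc and has size
$\lambda=\lambda^\kappa$. In the pure case all cardinals of $V$ are preserved.

Let $b$ be small, and let $\dot S\in V_1$ be a $\bP_1*\bQ_b$-name for a subset of
$\kappa^+$. For a stem $r$ with top $\alpha$, the set
\[
Y_{r,\delta}=\{\tau\in T(b)\mid r\Vdash^*\text{``}\tau\Vdash_{\bQ_b}\delta\in\dot S\text{''}\}
\]
is open in $T_r(b)$. The \emph{trace} $\dot S_r\in V_1$ is the $T_r(b)$-name for the set
of $\delta\in S^{\kappa^+}_{<\alpha}$ such that the generic filter meets $Y_{r,\delta}$.

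\begin{lemma}\label{capture}
Suppose that $b=b_\gamma$, and that the value $S$ of $\dot S$ is stationary in
$V_1[G_1][K]$. Let $\tau\in T(b)$ with $\tau^G\in K$. Then for all large $i$ there are a
stem $r$ in $G_1$ with top $\rho_i$ and a term $\sigma\le_r\tau$ that forces, in $T_r(b)$
over $V_1$, that $\dot S_r\cap\dot X^\gamma_r\neq\emptyset$.
\end{lemma}

\begin{proof}
Choose $q\in K$ and a limit point $\delta\in S$ of $q(\gamma)$. Let $\sigma_0$ and $p\in G$
certify $\delta$. Then $\sigma_0^G\in K$ and $\cf^{V_0}(\delta)<\kappa$. Choose
$\sigma\in T(b)$ such that $\sigma^G\in K$ extends $\sigma_0^G$ and $\tau^G$, and forces
$\delta\in\dot S$ over $V_1[G_1]$. Strengthening $p$, we may assume that
$p\Vdash\sigma\le\sigma_0,\tau$. Let $p_1\le p$ in $G_1$ force
``$\sigma\Vdash\delta\in\dot S$''.

For all large $i$ we have $\rho_i>\cf^{V_0}(\delta)$, and some stem $r$ in $G_1$ with top
$\rho_i$ extends $p_1$. This $r$ extends $p$, so $\sigma\le_r\sigma_0,\tau$. Hence
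$\sigma\Vdash_r\delta\in\dot X^\gamma_r$. Since $\sigma\in Y_{r,\delta}$, it also forces
$\delta\in\dot S_r$.
\end{proof}

We turn to the proof of Theorem~\ref{main}. The argument for reflection works in
both the pure and the collapsing case. Assume that $\kappa$ is
$\kappa^+$-$\Pi^1_1$-subcompact in $V$. In $V_0$ let $\Lambda=(2^{\kappa^+})^+$. By
bookkeeping, choose an iteration of length $\Lambda$ in which every $\dot X^\gamma_r$ is
a name for a club, and in which every pair $(b,\la\dot C_r\ra_r)$ occurs, where $b$ is
small and nonempty and each $\dot C_r$ is a $T_r(b)$-name for a club. This is possible
because, up to equivalence of names, there are at most $2^{\kappa^+}$ such pairs with
$b$ below a given ordinal $\beta<\Lambda$. By Proposition~\ref{key}, the two lemmas
above apply.

Let $\la S_\xi\mid\xi<\kappa\ra$ be a sequence of stationary subsets of $\kappa^+$ in
$V_1[G_1][K]$. Fix a small nonempty $b$ and a sequence in $V_1$ of $\bP_1*\bQ_b$-names
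$\dot S_\xi$ for these sets. Let $\dot S_{\xi,r}$ be their traces, which we may also
view as $T_r(b)\times\bA$-names over $V_0$. The poset $\bA$ is $\kappa^+$-cc after forcing
with $T_r(b)$. So in $V_0$ there is a $T_r(b)$-name $\dot C_r$ for a club such that
$T_r(b)\times\bA$ forces
\begin{equation}\label{avoid}
\text{for all }\xi<\kappa,\text{ if }\dot S_{\xi,r}\text{ is nonstationary, then }
\dot S_{\xi,r}\cap\dot C_r=\emptyset.
\end{equation}
Fix $\gamma$ with $b_\gamma=b$ and $\dot X^\gamma_r=\dot C_r$ for all $r$.

Work in $V_1$. For $r\in L_\alpha$ we regard $\dot S_{\xi,r}$ as a $T_\alpha(b)$-name, by
means of the projection. Let $D_\alpha$ be the set of $\tau\in T(b)$ for which there are
an $\alpha$-good ordinal $\delta$, a constraint $u$, and sets
$\Gamma_\xi,W_\xi\subseteq L_\alpha$ $(\xi<\alpha)$ such that:
\begin{enumerate}
\item[(a)] $\tau$ forces in $T_\alpha(b)$ that
$\Gamma_\xi=\{r\in L_\alpha\mid\dot S_{\xi,r}\text{ is stationary}\}$;
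\item[(b)] $W_\xi$ is a maximal antichain of $L_\alpha$, and each of its members either
belongs to $\Gamma_\xi$ or is incompatible with all members of $\Gamma_\xi$;
\item[(c)] for each $r\in W_\xi\cap\Gamma_\xi$ there is a set
$B\subseteq S^{\delta}_{<\alpha}$, stationary in $\delta$, such that
$r\fr u\Vdash\text{``}\tau\Vdash B\subseteq\dot S_\xi\text{''}$;
\item[(d)] $\min\dom u$ is above $\cf(\delta)$ and above the ranks of all the $W_\xi$.
\end{enumerate}

\begin{claim}
$D_\alpha$ is dense open in $T_\alpha(b)$.
\end{claim}

\begin{proof}
To see that it is open, refine $u$. For density, let $H$ be $T_\alpha(b)$-generic over
$V_1$; we show that $H$ meets $D_\alpha$. Recall that $H$ adds no $\kappa$-sequences.
Define $\Gamma_\xi$ in $V_1[H]$ as in (a). If $r'\le r$ in $L_\alpha$, then
$S_{\xi,r}\subseteq S_{\xi,r'}$. So $\Gamma_\xi$ is open, and we can choose $W_\xi$ as in
(b). Each $W_\xi$ has size less than $\kappa$.

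By Proposition~\ref{key} and Lemma~\ref{inner}(3), $(*)$ holds in $V_1[H]$. So the sets
$S_{\xi,r}$, for $\xi<\alpha$ and $r\in W_\xi\cap\Gamma_\xi$, reflect simultaneously at an
$\alpha$-good $\delta$. Intersecting them with a club of $\delta$ of order type
$\cf(\delta)$, we obtain sets $B_{\xi,r}\in V_1$ of size less than $\kappa$ that are
stationary in $\delta$. By distributivity, a single $\tau\in H$ satisfies (a) and has
$r\Vdash^*\text{``}\tau\Vdash\varepsilon\in\dot S_\xi\text{''}$ for all these $\xi,r$ and
all $\varepsilon\in B_{\xi,r}$. There are fewer than $\kappa$ such statements, so one
constraint $u$ witnesses all of them. We may restrict $u$ so that (d) holds.
\end{proof}

By \eqref{meet} there is $\tau\in\bigcap_{\alpha\in Z}D_\alpha$ with $\tau^G\in K$. In $V_1$,
fix witnesses $\delta^\alpha$, $u^\alpha$, $\Gamma^\alpha_\xi$, $W^\alpha_\xi$ for
$\tau\in D_\alpha$.

\begin{claim}\label{hit}
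For every $\xi<\kappa$ and all large $i$, some member of $\Gamma^{\rho_i}_\xi$ is a stem
in $G_1$.
\end{claim}

\begin{proof}
Let $i$ be large, so that $\alpha=\rho_i>\xi$, and take $r$ and $\sigma$ from
Lemma~\ref{capture} for $\dot S_\xi$. By \eqref{avoid}, $\sigma$ forces in $T_r(b)$ over
$V_1$ that $\dot S_{\xi,r}$ is stationary. By \eqref{mix} we may assume that
$\sigma\le\tau$. Let $H\ni\sigma$ be $T_\alpha(b)$-generic over $V_1$, and let $H_r$ be its
projection to $T_r(b)$. Then $S_{\xi,r}$ is stationary in $V_1[H_r]$.

Let $W\subseteq L_\alpha$ be a maximal antichain containing $r$. It has size less than
$\kappa$, so it lies in $V_0$. By Lemma~\ref{generic}(4) and mixing, $T_\alpha(b)$ is
isomorphic, after identifying equivalent conditions, to the full support product
$\prod_{r'\in W}T_{r'}(b)$. By Proposition~\ref{key}, the product of the factors other
than $T_r(b)$ has a dense $\kappa^+$-closed subset in $V_0$, and hence in $V_0[H_r]$.
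Fact~\ref{facts}(1), applied in $V_0[H_r]$, shows that $S_{\xi,r}$ is still stationary
in $V_1[H]$. As $\tau\in H$, clause (a) gives $r\in\Gamma^\alpha_\xi$.
\end{proof}

Put $\delta_i=\delta^{\rho_i}$. By Lemma~\ref{generic}(3), for all large $i$ we have
$1_\alpha\fr u^\alpha\in G_1$, where $\alpha=\rho_i$. For such $i$, clause (d) gives
$\cf^{V_1}(\delta_i)<\rho_{i+1}$. So $\cf(\delta_i)\ge\rho_i^*$ in the final model, by
Lemmas~\ref{cardinals}(3) and~\ref{preserve}.

Fix $\xi$, and let $i$ also be large enough for Claim~\ref{hit}. By (d) and
Lemma~\ref{generic}(4), there is $r'\in W^\alpha_\xi$ with $r'\fr u^\alpha\in G_1$. It is
compatible with the stem given by Claim~\ref{hit}, so $r'\in\Gamma^\alpha_\xi$ by (b).
Since $\tau^G\in K$, the set $B$ given by (c) is contained in $S_\xi$. By
Lemmas~\ref{cardinals}(3) and~\ref{preserve}, $B$ is stationary in $\delta_i$ in
$V_1[G_1][K]$.

Thus eventual reflection holds in $V_1[G_1][K]$. The pure case proves
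Theorem~\ref{main}.\qed

\subsection{Down to $\aleph_\eta$}\label{down}

We now prove Theorem~\ref{small}. Since $H(\lambda)\subseteq M_i$, we may take
$f(\alpha)=\alpha^{+\gamma}$. Carry out the construction above in the collapsing case,
and then force with $\Col(\eta^+,\rho_0)$.

In the resulting model, every cardinal between $\eta^+$ and $\kappa$ lies in one of the
intervals $[\rho_i,\rho_i^*]$, and each of these contains fewer than $\eta$ cardinals.
There are also fewer than $\eta$ infinite cardinals below $\eta^+$, because
$\eta<\aleph_\eta$. As $\eta$ is regular and $\kappa$ is a limit cardinal of cofinality
$\eta$, we get $\kappa=\aleph_\eta$. The cardinals above $\kappa$ are preserved, so
$2^\kappa=\aleph_{\eta+\gamma}$.

The last collapse has size $\rho_0$. So each stationary subset of $\kappa^+$ in its
extension, with name $\dot S$, contains a stationary set of the form
$\{\delta\mid c\Vdash\delta\in\dot S\}$. Given $\kappa$ names, apply eventual reflection in
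$V_1[G_1][K]$ to all the stationary sets of this form. For large $i$ we have
$\cf(\delta_i)>\rho_0$, so the collapse preserves $\cf(\delta_i)$ and the stationary
subsets of $\delta_i$. Hence eventual reflection persists.\qed

\section{A single subcompact cardinal}\label{one}

In this section we prove Theorem~\ref{single}. Stationary reflection at $\kappa^+$ is
not a $\Pi^1_1$ property of $H(\kappa^+)$, so we cannot simply move it down to a smaller
cardinal. The fusion property, on the other hand, can be moved down.

Work in the setting of Section~\ref{clubs}, and let $r$ be a stem with top $\alpha$. A
$T_r(b)\times\bA$-name $\dot N$ for a subset of $S^{\kappa^+}_{<\alpha}$ is \emph{thin} if
no condition forces $\dot N$ to contain a set $B\in V_0$ of size less than $\kappa$ that
is stationary in an $\alpha$-good ordinal. The \emph{complement} of $\dot N$ is the
$T_r(b)$-name for
\[
\{\delta<\kappa^+\mid\text{no condition in $\bA$ forces }\delta\in\dot N\}.
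\]
An iteration is \emph{admissible} if every $\dot X^\gamma_r$ is the complement of a thin
name.

For a measurable $\kappa$, let $\Phi(\kappa)$ be the following statement.
\begin{quote}
For every $f$ as in Section~\ref{magidor}, the poset
$\bD=\bL*(\bF_\kappa(\kappa^+)\times\bA_\kappa(\kappa^+))$ forces the following. For every
regular $\eta<\kappa$, every coherent system, pure or collapsing, and every admissible
iteration of length $\Lambda<\kappa^{++}$, taken with $\bA=\bA_\kappa(\kappa^+)$, the set
$\Lambda$ has the fusion property.
\end{quote}

\begin{lemma}\label{Phi}
Assume $\GCH$. If $\kappa$ is $\kappa^+$-$\Pi^1_1$-subcompact, then $\Phi(\kappa)$ holds.
Moreover, $\Phi(\kappa)$ is expressed by a $\Pi^1_1$ sentence over $H(\kappa^+)$,
uniformly in $\kappa$.
\end{lemma}

\begin{proof}
Let $V'$ be a $\bD$-generic extension, and fix an admissible iteration in $V'$. By
Proposition~\ref{key} it suffices to show, by induction on $\gamma>0$, that
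$\dot X^\gamma_r$ is forced to contain a club. By the induction hypothesis and the same
proposition, $T_r(b_\gamma)$ is equivalent to $\Add(\kappa^+,1)$. So forcing over $V'$ with
$T_r(b_\gamma)\times\bA$ produces an $\bL*\bR_\kappa$-generic extension of $V$, and $(*)$
holds there.

Let $\dot N$ be the thin name whose complement is $\dot X^\gamma_r$, and let $\alpha$ be the
top of $r$. If $N$ were stationary, it would reflect at an $\alpha$-good $\delta$. Its
intersection with a club of $\delta$ of order type $\cf(\delta)$ would lie in $V'$,
contrary to thinness. So $\dot N$ is forced to be nonstationary. By the $\kappa^+$-cc of
$\bA$, the $T_r(b_\gamma)$-extension contains a club that is forced to avoid $\dot N$.
This club is contained in $X^\gamma_r$.

For the second assertion, consider a counterexample in $V'$, and identify $\Lambda$ with a
well-ordered subset of $\kappa^+$. Terms can then be taken in $H(\kappa^+)$. The
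counterexample is coded by a set $Y\subseteq H(\kappa^+)$ that lists:
\begin{itemize}
\item the coherent system, the well-order and the sets $b_\gamma$;
\item the set of all terms;
\item the relations $(\tau,a)\Vdash\delta\in\dot N^\gamma_r$ and
$a\Vdash\tau\in\dot D_{r,\xi}$;
\item a term that has no extension as in the fusion property.
\end{itemize}
The statement that $Y$ codes a counterexample is first order over $(H(\kappa^+),\in,Y)$.
Indeed, the recursion in Definition~\ref{Q}, thinness, density and fusion quantify only
over elements of $H(\kappa^+)$, and well-foundedness is first order because $H(\kappa^+)$ is
closed under $\omega$-sequences.

The poset $\bD$ is definable from $f$ over $H(\kappa^+)^V$, and every element of
$H(\kappa^+)^{V'}$ has a name in $H(\kappa^+)^V$. So the statement that a given condition
forces $\dot Y$ to code a counterexample is first order over
$(H(\kappa^+)^V,\in,\dot Y)$. The statement $\Phi(\kappa)$ says that this fails for all $f$,
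all conditions and all $\dot Y\subseteq H(\kappa^+)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}]
By Lemma~\ref{Phi} there is an elementary $\pi\colon H(\nu^+)\to H(\kappa^+)$ with critical
point $\nu$ such that $\Phi(\nu)$ holds. Then $V_\kappa$ satisfies $\mathrm{ZFC}$, $\GCH$ and
$\Phi(\nu)$, and $\nu$ is strong in $V_\kappa$. We work in this model, which we call $V$, and
we rename $\nu$ as $\kappa$. By Lemma~\ref{strength}, $\kappa$ carries an
$(\eta,\lambda)$-sequence. Form $V_0\subseteq V_1$ as in Lemmas~\ref{system}
and~\ref{inner}. Only clause (3) of the latter used subcompactness, and we do not need it.

In $V_0$, choose by bookkeeping an admissible iteration of length $(2^{\kappa^+})^+$ in which
every pair $(b,\la\dot X_r\ra_r)$ occurs, where $b$ is small and nonempty and each $\dot X_r$
is the complement of a thin $T_r(b)\times\bA$-name.

Every small $b$ has the fusion property. Otherwise, restricting the iteration to $b$ gives a
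counterexample of length less than $\kappa^{++}$. Its names involve only $\kappa^+$
coordinates of $\bA$, so we may replace $\bA$ by $\bA_\kappa(\kappa^+)$. The counterexample is
then coded by a set $Y\subseteq H(\kappa^+)^{V_0}$ as above. By the $\kappa^{++}$-cc, $Y$ lies
in a model $V[g][F\res J][A\res\kappa^+]$ with $|J|=\kappa^+$. This is a $\bD$-generic extension
of $V$ with the same $H(\kappa^+)$ as $V_0$, contrary to $\Phi(\kappa)$.

So Lemmas~\ref{preserve} and~\ref{capture} apply, and $V_1[G_1][K]$ has the required
cardinal structure. Let $S\subseteq\kappa^+$ be stationary there, and let $\dot S$ be a
$\bP_1*\bQ_b$-name for it, with $b$ small and nonempty. For a stem $r$ with top $\alpha$, let
$\psi_r$ be the statement that the trace $\dot S_r$ contains a set $B\in V_0$ of size less than
$\kappa$ that is stationary in an $\alpha$-good ordinal. Let $\dot N_r$ be a name that equals
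$\emptyset$ if $\psi_r$ holds, and equals $\dot S_r$ otherwise. This name is thin. Fix $\gamma$
such that $b_\gamma=b$ and $\dot X^\gamma_r$ is the complement of $\dot N_r$ for every $r$.

In $V_1$, let $D_r$ be the set of $\tau\in T(b)$ such that one of the following holds.
\begin{enumerate}
\item[(i)] $\tau$ forces $\neg\psi_r$ in $T_r(b)$.
\item[(ii)] There are an $\alpha$-good $\delta_r$, a set
$B_r\subseteq S^{\delta_r}_{<\alpha}$ stationary in $\delta_r$, and a constraint $u_r$ with
$\min\dom u_r>\cf(\delta_r)$, such that
$r\fr u_r\Vdash\text{``}\tau\Vdash B_r\subseteq\dot S\text{''}$.
\end{enumerate}
This set is open in $T_r(b)$. It is dense because $T_r(b)$ adds no $\kappa$-sequences and fewer
than $\kappa$ constraints have a common refinement. By \eqref{meet}, choose
$\tau\in\bigcap_rD_r$ with $\tau^G\in K$. Fix witnesses in $V_1$ for all $r$ that satisfy (ii).

Let $i$ be large, and take $r$ and $\sigma\le_r\tau$ from Lemma~\ref{capture}. If (i) held for
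$r$, then $\sigma$ would force that $\dot S_r=\dot N_r$ is disjoint from $\dot X^\gamma_r$, which
it does not. So (ii) holds, and $r\fr u_r\in G_1$ by Lemma~\ref{generic}(3). Thus
$B_r\subseteq S$ and $\cf^{V_1}(\delta_r)<\rho_{i+1}$. By Lemmas~\ref{cardinals}(3)
and~\ref{preserve}, $S$ reflects at $\delta_r$, which has cofinality at least $\rho_i^*$.

The pure case gives the first assertion of the theorem. For the second, take
$f(\alpha)=\alpha^{+\gamma}$ with $\gamma$ as in its statement, use the collapsing case, and
finish with $\Col(\eta^+,\rho_0)$ as in Section~\ref{down}.
\end{proof}

\end{document}
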